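\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}{\,|\,}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\des}{des}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Necklaces and consecutive coordinate polytopes]{Barred necklaces and consecutive coordinate polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ayyer, Josuat-Verg\`es and Ramassamy which expresses the volume and the Ehrhart $h^*$-polynomial of a consecutive coordinate polytope in terms of circular extensions of a partial cyclic order. One induction identifies the integer points of each dilate of the polytope with circular extensions decorated by bars, and the theorem follows by distributing the bars. The proof relies on no outside result.
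\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The volume of an $n$-dimensional polytope with vertices in $\Z^n$ becomes an integer when multiplied by $n!$, and for many families of polytopes this integer counts orderings of a finite set. The model is Stanley's work on poset polytopes~\cite{S86}, where the orderings are the linear extensions of a poset. Sorting these extensions by their number of descents gives a finer invariant, the Ehrhart $h^*$-polynomial. We refer to~\cite{BR15} for an introduction to Ehrhart theory.

Ayyer, Josuat-Verg\`es and Ramassamy~\cite{AJR20} found a circular counterpart, related to a question of Stanley~\cite[Exercise~4.56(d)]{S12}. Their polytopes are obtained from $[0,1]^n$ by requiring some sums of consecutive coordinates to be at most $1$. Their orderings are placements of $0,\ldots,n$ on a circle in which some runs of consecutive integers must appear in clockwise order. They obtain the volume from a piecewise linear, measure-preserving transfer map, akin to the one in~\cite{S77}. To reach the $h^*$-polynomial, they pass to a half-open polytope, treat non-generic points by a perturbation, and apply a formula from~\cite{HJV16} for half-open simplices.

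Gonz\'alez D'Le\'on, Hanusa, Morales and Yip~\cite{GHMY21} gave a second proof of the volume formula, by an equivalence with flow polytopes and the Lidskii formulas; for the $h^*$-polynomial they rely on~\cite{AJR20}. The polytopes are also alcoved in the sense of Lam and Postnikov~\cite{LP07}, so their Ehrhart series can be computed by shelling the alcove triangulation~\cite{BJ24}. Jiang~\cite{J24} used that triangulation to obtain a related descent formula for half-open positroid polytopes.

In this article we prove both formulas of~\cite{AJR20} directly. We put $t+1$ bars on a circle and insert the numbers $0,1,\ldots,n$ in turn, each one just before a bar. At every step, the bars allowed by the cyclic order conditions match the values allowed for the next coordinate of an integer point in the $t$th dilate of the polytope. This observation takes the place of the transfer map, the perturbation and the half-open simplices. It gives the Ehrhart polynomial first, and the volume as its leading coefficient.

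The tools have a history. Counting descents with bars is a classical method, used for instance by Gessel and Stanley~\cite{GS78}; for the cube, our argument is a circular form of the usual proof of Worpitzky's identity. Circular extensions are built by inserting their largest element in~\cite{R18} and~\cite[Section~7]{AJR20}. Our necklaces and their coordinates are, in different notation, the decorated ordered set partitions and winding vectors that appear in the work of Early~\cite{E17} and Kim~\cite{K20} on hypersimplices. What we add is the induction of Proposition~\ref{prop:necklaces}, which carries the inequalities and the cyclic order conditions along together. Remark~\ref{rem:transfer} describes its relation to the transfer map.

\subsection*{Organization of the paper}

Section~\ref{sec:mainresults} contains the definitions and statements. Section~\ref{sec:lattice} checks that the vertices are integral. The bijection with necklaces is proved in Section~\ref{sec:necklaces}, and the two formulas are deduced from it in Section~\ref{sec:Ehrhart}. Section~\ref{sec:variations} derives two companion results of~\cite{AJR20} by the same method.

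\section{Main results}
\label{sec:mainresults}

The four theorems below are due to~\cite{AJR20}. The main ones are Theorem~\ref{thm:volume} and its refinement, Theorem~\ref{thm:Ehrhart}.

\subsection{Volumes of polytopes}

Write $[n]=\{0,1,\ldots,n\}$. A \emph{total cyclic order} $\pi$ on $[n]$ is an arrangement of these numbers around a circle, up to rotation. The circle is always read clockwise. A tuple $(a_1,\ldots,a_m)$ of distinct numbers is a \emph{$\pi$-chain} if its entries are met in this order during one turn starting at $a_1$. This is automatic when $m\leq2$.

Let $P_n$ be the set of pairs $(i,j)$ with $0\leq i<j\leq n$. A subset $I\subset P_n$ determines two objects:
\begin{itemize}
\item the set $A_{I,n}$ of total cyclic orders $\pi$ on $[n]$ for which $(i,i+1,\ldots,j)$ is a $\pi$-chain whenever $(i,j)\in I$;
\item the polytope $B_{I,n}$ of points $x\in[0,1]^n$ for which $x_{i+1}+\cdots+x_j\leq1$ whenever $(i,j)\in I$.
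\end{itemize}
The elements of $A_{I,n}$ are called the \emph{circular extensions} of the partial cyclic order formed by the prescribed chains.

\begin{thm}[{\cite[Theorem~2.3]{AJR20}}]
\label{thm:volume}
Let $n\geq1$ and $I\subset P_n$. Then $B_{I,n}$ has integral vertices, and
\[
n!\vol(B_{I,n})=\#A_{I,n}.
\]
\end{thm}

For $1\leq k\leq n$, the choice $I=\{(i,i+k)\mid 0\leq i\leq n-k\}$ gives the polytope in Stanley's question, which we denote by $\hat B_{k,n}$.

There is also a version with signs. Let $s\in\{+,-\}^{n-1}$. Write $\widetilde A_s$ for the set of total cyclic orders $\pi$ on $[n]$ such that $(i-1,i,i+1)$ is a $\pi$-chain exactly when $s_i=+$. Write $\widetilde B_s$ for the set of $x\in[0,1]^n$ such that $x_i+x_{i+1}\leq1$ when $s_i=+$ and $x_i+x_{i+1}\geq1$ when $s_i=-$.

\begin{thm}[{\cite[Theorem~2.5]{AJR20}}]
\label{thm:signs}
Let $n\geq1$ and $s\in\{+,-\}^{n-1}$. Then $\widetilde B_s$ has integral vertices, and $n!\vol(\widetilde B_s)=\#\widetilde A_s$.
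\end{thm}

\subsection{\texorpdfstring{Ehrhart $h^*$-polynomials}{Ehrhart h*-polynomials}}

For a polytope $P\subset\R^n$ and an integer $t\geq0$, put
\[
E(P,t):=\#(tP\cap\Z^n),\qquad
E^*(P,z):=(1-z)^{n+1}\sum_{t\geq0}E(P,t)z^t.
\]
When $P$ is an $n$-dimensional lattice polytope, $E^*(P,z)$ is its \emph{$h^*$-polynomial}. The ratio $E(P,t)/t^n$ is a Riemann sum for the indicator function of $P$, so it tends to $\vol(P)$ as $t\to\infty$.

Reading a total cyclic order $\pi$ from $0$ gives a word $w_0w_1\cdots w_n$ with $w_0=0$. We let $\des(\pi)$ be the number of \emph{descents} of this word, that is, of indices $0\leq i<n$ with $w_i>w_{i+1}$.

\begin{thm}[{\cite[Theorem~2.9]{AJR20}}]
\label{thm:Ehrhart}
Let $n\geq1$ and $I\subset P_n$. Then
\[
E^*(B_{I,n},z)=\sum_{\pi\in A_{I,n}}z^{\des(\pi)}.
\]
\end{thm}

For Stanley's polytopes, this polynomial has an additional symmetry.

\begin{thm}[{\cite[Theorem~2.10]{AJR20}}]
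\label{thm:palindromic}
Let $1\leq k\leq n$. Then $E^*(\hat B_{k,n},z)$ is palindromic, of degree $n-k$.
\end{thm}

\section{Lattice polytopes}
\label{sec:lattice}

In this section we settle the integrality statements in Theorems~\ref{thm:volume} and~\ref{thm:signs}, by the standard argument for systems of difference constraints.

\begin{lem}
\label{lem:lattice}
Let $P\subset\R^n$ be a polytope defined by finitely many inequalities, each comparing a sum $x_{i+1}+\cdots+x_j$ with an integer. Then the vertices of $P$ lie in $\Z^n$.
\end{lem}

\begin{proof}
Let $x\in P\setminus\Z^n$. For $i\in[n]$, put $\delta_i=0$ if $x_1+\cdots+x_i\in\Z$ and $\delta_i=1$ otherwise. Since $\delta_0=0$ and some $\delta_i=1$, the vector $v=(\delta_i-\delta_{i-1})_{1\leq i\leq n}$ is nonzero. If $x_{i+1}+\cdots+x_j$ is an integer, then $v_{i+1}+\cdots+v_j=\delta_j-\delta_i=0$. So every inequality that is tight at $x$ is tight at $x\pm\epsilon v$. Both points therefore lie in $P$ for small $\epsilon>0$, and $x$ is not a vertex.
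\end{proof}

\section{Barred necklaces}
\label{sec:necklaces}

In this section we encode the integer points of $tB_{I,n}$ by circular extensions with bars.

\begin{defn}
A \emph{necklace} on $[n]$ is an arrangement of the numbers $0,\ldots,n$ and of some identical bars around a circle, up to rotation, in which no number is immediately followed by a smaller number. Erasing the bars of a necklace $N$ leaves a total cyclic order $\pi(N)$. We set $x(N)=(x_1,\ldots,x_n)$, where
\[
x_i:=\text{the number of bars on the arc from $i-1$ to $i$}.
\]
\end{defn}

We write necklaces as words starting at $0$. For example, the necklace $N=03\br1\br\br2\br$ has four bars, and $x(N)=(1,2,1)$.

\begin{prop}
\label{prop:necklaces}
Let $n,t\geq0$ and $I\subset P_n$. The map $N\mapsto x(N)$ is a bijection from the set of necklaces on $[n]$ with $t+1$ bars and $\pi(N)\in A_{I,n}$ onto $tB_{I,n}\cap\Z^n$.
\end{prop}

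\begin{proof}
We use induction on $n$. For $n=0$, both sets have one element.

Let $n\geq1$. We may assume that $I$ contains $(n-1,n)$, and that along with $(i,j)$ it contains every $(i',j')$ with $i\leq i'<j'\leq j$, because adding these pairs changes neither $A_{I,n}$ nor $B_{I,n}$. Put $I'=I\cap P_{n-1}$, and let $\ell$ be the least index with $(\ell,n)\in I$. Then either $\ell=n-1$ or $(\ell,n-1)\in I'$.

The integer points of $tB_{I,n}$ are obtained from the integer points $x'=(x_1,\ldots,x_{n-1})$ of $tB_{I',n-1}$ by appending a coordinate
\begin{equation}
\label{eq:range}
x_n\in\{0,1,\ldots,t-\sigma\},\qquad\text{where }\sigma:=x_{\ell+1}+\cdots+x_{n-1}.
\end{equation}

In a necklace on $[n]$, the largest number $n$ must be followed by a bar. So each such necklace $N$ arises, in exactly one way, by taking a necklace $N'$ on $[n-1]$ and inserting $n$ just before one of its bars. Any bar can be used, and the insertion does not change $x_1,\ldots,x_{n-1}$. We have $\pi(N)\in A_{I,n}$ if and only if $\pi(N')\in A_{I',n-1}$ and the chosen bar lies on the arc from $n-1$ to $\ell$ (the whole circle if $\ell=n-1$).

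Now let $N'$ and $x'$ correspond under the induction hypothesis. Since $(\ell,\ldots,n-1)$ is a $\pi(N')$-chain, the arcs from $i-1$ to $i$ for $\ell<i\leq n-1$ cover the rest of the circle exactly once. They carry $\sigma$ bars in total, which leaves $t+1-\sigma$ bars on the arc from $n-1$ to $\ell$. Inserting $n$ before the first, second, \ldots, last of these gives $x_n=0,1,\ldots,t-\sigma$. These are the values in~\eqref{eq:range}, each obtained once.
\end{proof}

\begin{ex}
Take $n=4$, $t=3$ and $I=\{(0,2),(1,3),(2,4)\}$, so that $\ell=2$. In the necklace $03\br1\br\br2\br$ of the point $(1,2,1)$, the arc from $3$ to $2$ has three bars. The three insertions
\[
03\mathbf{4}\br1\br\br2\br,\qquad
03\br1\mathbf{4}\br\br2\br,\qquad
03\br1\br\mathbf{4}\br2\br
\]
give $x_4=0,1,2$, which are the values permitted by $x_3+x_4\leq3$.
\end{ex}

\section{\texorpdfstring{The Ehrhart $h^*$-polynomial}{The Ehrhart h*-polynomial}}
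\label{sec:Ehrhart}

In this section we finish the proof by counting necklaces according to their cyclic order.

\begin{proof}[Proof of Theorems~\ref{thm:volume} and~\ref{thm:Ehrhart}]
A total cyclic order $\pi$ on $[n]$ has $n+1$ gaps between neighboring numbers. To make it into a necklace, we must put a bar in $\des(\pi)+1$ of them, namely at the descents and just before $0$. If there are $t+1$ bars, the other $t-\des(\pi)$ can be distributed freely among the gaps. This can be done in $\binom{n+t-\des(\pi)}{n}$ ways, a number which is $0$ when $t<\des(\pi)$. By Proposition~\ref{prop:necklaces},
\begin{equation}
\label{eq:count}
E(B_{I,n},t)=\sum_{\pi\in A_{I,n}}\binom{n+t-\des(\pi)}{n}\qquad\text{for all }t\geq0.
\end{equation}
Since $\sum_{t\geq0}\binom{n+t-d}{n}z^t=z^d/(1-z)^{n+1}$ for $0\leq d\leq n$, this is Theorem~\ref{thm:Ehrhart}. Dividing~\eqref{eq:count} by $t^n$ and letting $t\to\infty$ gives $\vol(B_{I,n})=\#A_{I,n}/n!$. Together with Lemma~\ref{lem:lattice}, this is Theorem~\ref{thm:volume}.
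\end{proof}

\begin{rem}
\label{rem:transfer}
In the word of a necklace, the number of bars to the left of $i$ is $x_1+\cdots+x_i$ reduced modulo $t+1$. Hence $\pi(N)$ is the cyclic order that the transfer map of~\cite{AJR20} attaches to $x(N)/(t+1)$, and the two proofs sort the integer points into the same classes. Such reduced partial sums also link carries to descents in~\cite{DF09}. The saving is in the verification. The transfer map can send several numbers to one point of the circle, so in~\cite{AJR20} chains are matched with inequalities at generic points first, and the remaining points need a second argument. In a necklace every number has its own place, and one induction treats all integer points alike.
\end{rem}

\section{Signs and palindromicity}
\label{sec:variations}

In this section we prove the two companion results. The first follows from Proposition~\ref{prop:necklaces} because the map $N\mapsto x(N)$ does not depend on $I$.

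\begin{proof}[Proof of Theorem~\ref{thm:signs}]
The vertices are integral by Lemma~\ref{lem:lattice}. Let $t\geq1$. Proposition~\ref{prop:necklaces} with $I=\emptyset$ identifies the necklaces having $t+1$ bars with $\{0,\ldots,t\}^n$. With $I=\{(i-1,i+1)\}$, it then shows that $(i-1,i,i+1)$ is a $\pi(N)$-chain if and only if $x_i+x_{i+1}\leq t$. So the necklaces with $\pi(N)\in\widetilde A_s$ correspond to the integer points of $t\widetilde B_s$ lying on none of the hyperplanes $x_i+x_{i+1}=t$ with $s_i=-$. Each of these hyperplanes contains $(t+1)^{n-1}$ points of $\{0,\ldots,t\}^n$. Therefore
\[
E(\widetilde B_s,t)=\sum_{\pi\in\widetilde A_s}\binom{n+t-\des(\pi)}{n}+O(t^{n-1}),
\]
and we conclude by dividing by $t^n$ and letting $t\to\infty$.
\end{proof}

The second follows by inserting each number on the other side of its bar.

\begin{proof}[Proof of Theorem~\ref{thm:palindromic}]
Define a \emph{reverse necklace} by requiring instead that no number be immediately followed by a larger one. Repeat the proof of Proposition~\ref{prop:necklaces} for reverse necklaces with $m\geq1$ bars. The number $n$ is now inserted just after a bar, so the $m-\sigma$ available bars give $x_n=1,\ldots,m-\sigma$. Thus the reverse necklaces with $m$ bars and cyclic order in $A_{I,n}$ correspond to the points $x\in\{1,\ldots,m\}^n$ with $x_{i+1}+\cdots+x_j\leq m$ for all $(i,j)\in I$.

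Take $I=\{(i,i+k)\mid0\leq i\leq n-k\}$. Each sum has $k$ terms, and each coordinate occurs in some sum. So there are no such points if $m<k$, and for $m\geq k$, subtracting $(1,\ldots,1)$ identifies them with the integer points of $(m-k)\hat B_{k,n}$. On the other hand, a cyclic order $\pi$ now needs a bar in each of its $n-\des(\pi)\geq1$ ascending gaps. Counting reverse necklaces by their number of bars gives
\[
z^k\,\frac{E^*(\hat B_{k,n},z)}{(1-z)^{n+1}}
=\sum_{\pi\in A_{I,n}}\frac{z^{n-\des(\pi)}}{(1-z)^{n+1}}.
\]
By Theorem~\ref{thm:Ehrhart}, this says that $E^*(\hat B_{k,n},z)=z^{n-k}E^*(\hat B_{k,n},1/z)$. The constant term is $E(\hat B_{k,n},0)=1$, so the degree is $n-k$.
\end{proof}

\end{document}
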